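# The global attractor of a differential equation with state-dependent delay: bounded frequency, periodic orbits and connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\dot x(t)=f(x(t),x(t-r(x_t)))$ with negative feedback and an arbitrary Lipschitz delay functional whose delayed argument is monotone. We prove an explicit bound for the number of sign changes per delay interval on the global attractor. This answers a question of Bartha, Garab and Krisztin. Every unstable frequency of the linearization is realized by a periodic solution, all connections between the corresponding Morse sets exist, and the attractor is semiconjugate to a Morse–Smale flow on a ball. The slowest periodic orbit and the semiconjugacy require that no entire solution stay away from zero. The main tool is a decomposition of every solution on the attractor into finitely many modes of constant frequency.

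## 1. Introduction

### 1.1 Setting

Fix $K,M>0$. Write $x_t(s)=x(t+s)$ for $s\in[-K,0]$, and let $\|\cdot\|$ be the maximum norm on $C([-K,0])$. We consider

$$\dot x(t)=f\big(x(t),x(\eta_x(t))\big),\qquad \eta_x(t)=t-r(x_t).\tag{1}$$

Put $L=\max_{[-M,M]^2}|f|$ and $\mathcal X=\{\varphi:\|\varphi\|<M,\ \operatorname{Lip}\varphi\le L\}$. The hypotheses of Bartha, Garab and Krisztin [3] are:

- **(H1)** $f\in C^1(\mathbb R^2)$.
- **(H2)** $vf(0,v)<0$ for $v\ne0$, and $D_2f(0,0)<0$.
- **(H3)** $uf(u,v)<0$ when $|u|\ge\max(M,|v|)$.
- **(H4)** $0<r\le K$ on $\mathcal X$.
- **(H5)** $r$ is Lipschitz on $\overline{\mathcal X}$.
- **(H6)** $\eta_x$ is strictly increasing for every solution $x$.

Under (H1)–(H5), equation (1) generates a continuous semiflow on $\mathcal X$. Its global attractor is $\{x_0:x\in\mathbb A\}$, where $\mathbb A$ is the set of entire solutions $\mathbb R\to(-M,M)$ [3, §2]. With locally uniform convergence, $\mathbb A$ is a compact metric space carrying the flow $\sigma_tx=x(t+\cdot)$. Limit sets refer to this flow.

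**Throughout we assume (H1)–(H5) and the following weakening of (H6).**

- **(H6′)** If $x$ is a solution with $x_0\in\mathcal X$ and $\eta_x$ has a positive right derivative at $0$, then $\eta_x$ is nondecreasing on $[0,\infty)$.

Section 8 verifies (H6′) for the classical delay $1+cx(t)$, for which (H6) can fail.

For $x\neq0$, let $V(x,t)$ be the number of sign changes of $x$ on $[\eta_x(t),t]$, rounded up to an odd number if it is finite. This is the discrete Lyapunov function.

Put $A=D_1f(0,0)$, $B=D_2f(0,0)$, $\tau=r(0)$ and $\Delta(\lambda)=\lambda-A-Be^{-\lambda\tau}$. Let $M^*$ be the number of zeros of $\Delta$ with positive real part, counted with multiplicity, and set $d=\lfloor M^*/2\rfloor$. We do not assume that $0$ is hyperbolic.

### 1.2 Previous results

For **constant delay**, the following results hold under suitable hypotheses. Mallet-Paret [12] showed that $V$ is bounded on the attractor and yields a Morse decomposition, and found periodic orbits in the Morse sets of the unstable frequencies. Fiedler and Mallet-Paret [8] proved the existence of connections between these sets. McCord and Mischaikow [16] used the Conley index to construct a semiconjugacy onto a Morse–Smale flow on a ball.

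For **state-dependent delay**, Krisztin and Arino [11] developed the function $V$ and described the slowly oscillating part of the attractor for monotone feedback and $r=r(x(t))$. Slowly oscillating periodic solutions are known for various classes of delays [13, 14, 18]. Rapidly oscillating or multiple periodic solutions are known for particular classes [9, 10].

Under (H1)–(H6), a Morse decomposition was constructed in [3]. Boundedness of $V$ is proved there only under the extra hypothesis

- **(H∞)** If $x\in\mathbb A$ and $x(\eta_x^k(s))=0$ for some $s$ and all $k\in\mathbb N$, then $x=0$.

The authors verify (H∞) for two classes of delays and leave open whether it can fail. Extensions to cyclic systems, again with additional conditions for the finiteness of $V$, appear in [1, 2]. These decomposition theorems do not determine which Morse sets are nonempty or which are joined by orbits.

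### 1.3 New results

Write $f(u,v)=f_1(u,v)u+f_2(v)v$, where

$$f_1(u,v)=\int_0^1D_1f(su,v)\,ds,\qquad f_2(v)=f(0,v)/v,\qquad f_2(0)=B.$$

Each $x\in\mathbb A$ solves the linear equation

$$\dot y(t)=f_1\big(x(t),x(\eta_x(t))\big)\,y(t)+f_2\big(x(\eta_x(t))\big)\,y(\eta_x(t)).\tag{2}$$

For every solution $y$ of (2), we compute $V(y,t)$ on $[\eta_x(t),t]$.

**Theorem A (bounded frequency).** *Let $a^+=\max(0,\max_{[-M,M]^2}D_1f)$ and $b^*=\max_{[-M,M]}|f_2|$. Every nonzero $x\in\mathbb A$ satisfies*

$$V(x,t)\le 1+K(a^++e\,b^*)\qquad(t\in\mathbb R).$$

*Hypothesis (H∞) always holds, and no nonzero $x\in\mathbb A$ decays superexponentially.*

*Every $x\in\mathbb A$ is uniquely a finite sum $x=\sum_jx^j$ of entire solutions of (2) such that $x^j=0$ or $V(x^j,\cdot)\equiv2j-1$. The modes $x^j$ depend continuously on $x$ and commute with translations.*

Define

$$\mathcal M_j=\{x\in\mathbb A:\ V(x,\cdot)\equiv2j-1,\ \inf_t\|x_t\|>0\}\quad(1\le j\le d),$$

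$$\mathcal M_{d+1}=\{0\}\cup\{x\in\mathbb A\setminus\{0\}:\ V(x,t)>2d\text{ for all }t\}.$$

For $j\le d$, the segments of the solutions in $\mathcal M_j$ form the Morse set $\mathcal S_{2j-1}$ of [3]. The slowest frequency requires an oscillation condition:

- **(O)** No $x\in\mathbb A$ satisfies $\inf_t|x(t)|>0$.

This holds if $uf(u,v)<0$ whenever $uv>0$, since $|x|$ would otherwise decrease at a uniform rate forever. In particular it holds for $f(u,v)=-\mu u+g(v)$ with $\mu>0$.

**Theorem B (periodic orbits).** *Let $1\le j\le d$, and assume (O) if $j=1$. Then $\mathcal M_j$ contains a periodic solution with exactly two zeros per minimal period, both simple.*

**Theorem C (connections).** *For every nonempty $J\subset\{1,\dots,d\}$ there are $x,\tilde x\in\mathbb A$, whose nonzero modes are exactly those indexed by $J$, such that*

$$\alpha(x)=\{0\},\qquad \alpha(\tilde x)\subset\mathcal M_{\max J},\qquad \omega(x)\cup\omega(\tilde x)\subset\mathcal M_{\min J}.$$

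*In particular, there are orbits from $0$ to every $\mathcal M_j$ with $j\le d$, and from $\mathcal M_k$ to $\mathcal M_j$ whenever $j<k\le d$.*

For fixed $A$ and $\tau$, one has $2d\sim\tau|B|/\pi$ as $B\to-\infty$. Thus the linear dependence on the feedback strength in Theorem A is optimal.

Let $\mathbb B$ be the set of unit vectors in $\mathbb C^d\times[0,\infty)$. It is a closed $2d$-ball. Put $\nu_j=d+1-j$, and let $\Psi_s(w)$ be the normalization of

$$\big(e^{(\nu_1+i)s}w_1,\dots,e^{(\nu_d+i)s}w_d,\ w_{d+1}\big).$$

This is a version of the model flow of [16]. It has periodic orbits $\Pi_j=\{|w_j|=1\}$ for $j\le d$, and a repelling equilibrium $\Pi_{d+1}=\{w_{d+1}=1\}$.

**Theorem D (semiconjugacy).** *Assume (O) and $d\geq1$. There are a continuous surjection $h:\mathbb A\to\mathbb B$ and a continuous function $v:\mathbb A\to(0,\infty)$ such that $h^{-1}(\Pi_j)=\mathcal M_j$ for all $j\le d+1$, and*

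$$h(\sigma_tx)=\Psi_{s(t,x)}h(x),\qquad s(t,x)=\int_0^tv(\sigma_ux)\,du.$$

The proofs rest on a Floquet theory for linear equations with arbitrary time dependence and variable delay. Deriving Floquet spaces from a discrete Lyapunov function is an established idea: see [5] for parabolic equations, [15] for periodic equations with constant delay, and [17, 19] for abstract and finite-dimensional settings. We prove everything we need for variable delay. No smoothness of the semiflow is used.

## 2. Sign changes for linear equations

Fix constants $a_0\ge0$, $0<b_0\le b_1$, $0<\tau_0\le K$ and $\ell\ge1$. Let $P$ be the set of triples $p=(a,b,\eta)$ of functions on $\mathbb R$ such that:

- $a,b$ are measurable, $|a|\le a_0$ and $-b_1\le b\le-b_0$;
- $\eta$ is nondecreasing and $\ell$-Lipschitz, with $\tau_0\le t-\eta(t)\le K$.

Use weak-* convergence for $a,b$ and locally uniform convergence for $\eta$. Then $P$ is compact and metrizable. It is invariant under $\sigma_tp=(a(t+\cdot),b(t+\cdot),\eta(t+\cdot)-t)$. Constants below are uniform over $P$.

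Consider

$$\dot x(t)=a(t)x(t)+b(t)x(\eta(t))\quad\text{a.e.}\tag{3}$$

A solution on $[t_0,\infty)$ includes a continuous initial segment on $[t_0-K,t_0]$. Gronwall's inequality gives $\|x_t\|\le e^{(a_0+b_1)(t-s)}\|x_s\|$ for $t\ge s\geq t_0$. The integral form of (3) passes to limits, so solutions depend continuously on $p$ and on their initial segments.

Call $x$ *nontrivial* if it does not vanish identically on $[\eta(t_0),t_0]$. Such a solution does not vanish identically on any $[\eta(t),t]$ with $t\ge t_0$. Otherwise it would vanish on $[\eta(t),\infty)$. By (3), vanishing on $[s,\infty)$ with $s\ge t_0$ implies vanishing on $[\eta(s),\infty)$, and iteration gives a contradiction. Likewise, a nonzero entire solution is nontrivial on every half-line.

Define $V(x,t)$ using $[\eta(t),t]$. In this section put $y(t)=x(t)\exp(-\int_0^ta)$. Then $y$ has the same signs as $x$, and $\dot y=-c(t)y(\eta(t))$ with $0<c_0\le c\le c_1$. For $s<t$, the mean value theorem for integrals gives

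$$y(t)-y(s)=-\kappa\,(t-s)\,y(\eta(u))\quad\text{for some }u\in(s,t),\ \kappa\in[c_0,c_1].\tag{4}$$

A zero $t$ of $x$ is *simple* if $x(\eta(t))\ne0$. Near such a zero, $y$ is strictly monotone.

The next three lemmas adapt results of [3, 11, 12]. We give proofs because our $\eta$ need not be strictly increasing.

**Lemma 1.** *Let $x$ be a nontrivial solution on $[t_0,\infty)$.*

*(a) $V(x,\cdot)$ is nonincreasing.*

*(b) If $V(x,\cdot)$ is finite and constant on $[t-2K,t+K]\subset[t_0,\infty)$, then $(x(t),x(\eta(t)))\ne(0,0)$.*

*Proof.* The *word* of a function with finitely many sign changes is the list of its successive signs, ignoring zeros. For a nonempty word $W$, let $[W]$ count the sign changes in $W$ followed by the negative of its first letter. This is the number of sign changes of $W$, rounded up to an odd number. Deleting letters does not increase it, and $[UW]=[W(-U)]$.

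(a) It suffices to consider $\eta(t)\le s<t$ with $V(x,s)<\infty$. Let $U$ and $W$ be the words of $y$ on $[\eta(s),\eta(t)]$ and $[\eta(t),s]$. Then

$$V(x,s)=[W(-U)],\tag{5}$$

and $-U$ is the word of $-y\circ\eta$ on $[s,t]$.

Take points in $[\eta(t),t]$ at which $y$ alternates in sign. Let $t_1<\dots<t_k$ be those beyond $s$. By (4), for $i\ge2$ the function $-y\circ\eta$ has the sign of $y(t_i)$ somewhere in $(t_{i-1},t_i)$. The same holds for $i=1$ on $(s,t_1)$, unless $y(s)$ has the sign of $y(t_1)$; in that case replace $t_1$ by $s$. So the alternating word is a subword of $W(-U)$, and $V(x,t)\le V(x,s)$.

(b) Let $u\in[t-K,t]$ be a zero, and let $[\alpha,\beta]\ni u$ be the maximal interval on which $y$ vanishes. Nontriviality gives $\eta(\beta)<\alpha$, so $[\alpha,\beta]\subset(u-K,u+K)$. Since $y\circ\eta$ has finitely many sign changes nearby, $y$ is monotone and nonzero on each of $[\alpha-\varepsilon,\alpha)$ and $(\beta,\beta+\varepsilon]$ for small $\varepsilon$.

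The signs on these two intervals are opposite. Indeed, suppose both are positive, and apply (5) to the times $\alpha-\varepsilon$ and $\beta+\varepsilon$. The word $W$ ends in $+$, we have $V(x,\beta+\varepsilon)=[W]$, and $-U$ contains the subword $-+$. Hence $V(x,\alpha-\varepsilon)\ge[W]+2$, a contradiction.

Now suppose $y(t)=y(\eta(t))=0$, and take $u=t$. Then $y$ is monotone, say nondecreasing, on $[\alpha-\varepsilon,\beta+\varepsilon]$. So $y\circ\eta\le0$ there, with negative values on both sides of $t$. Thus $y$ has equal signs on the two sides of the zero interval containing $\eta(t)$. This contradicts the preceding paragraph for $u=\eta(t)$. ∎

**Lemma 2.** *Let $p_n\to p$. Suppose solutions $x_n$ for $p_n$ on $[t_0,\infty)$ converge locally uniformly on $[t_0-K,\infty)$ to a nontrivial solution $x$.*

*(a) $V(x,t)\le\liminf_n V(x_n,t)$ for every $t\geq t_0$.*

*(b) If $\lim_{t\to\infty}V(x,t)=N<\infty$, there is a $t$ such that $V(x_n,t)=N$ for all large $n$.*

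*Proof.* Points of alternating sign can be chosen in $(\eta(t),t)$, and they persist. This gives (a).

For (b), all sufficiently late zeros of $x$ are simple by Lemma 1. Choose a large $t$ with $x(t)x(\eta(t))\ne0$. On a fixed small neighborhood of each zero in $[\eta(t),t]$, the function $x_n\circ\eta_n$ has constant nonzero sign for large $n$. So $x_n$ has exactly one sign change there, and it has no other zeros in $[\eta_n(t),t]$. ∎

**Lemma 3.** *For each $N$ there are $C,R$ with the following property. If $x$ is nontrivial on $[t-R,\infty)$ and $V(x,t-R)\le N$, then $\|x_{t-K}\|\le C\|x_t\|$.*

*Proof.* Otherwise there are transformed solutions $y_n$ on $[-n,\infty)$ with $V\le N$, $\|(y_n)_{-K}\|=1$ and $\|(y_n)_0\|\to0$.

First, $\min_I|y_n|\to0$ for every nondegenerate compact interval $I$. For $I\subset[-K,\infty)$ this follows from Gronwall's inequality. Suppose it holds for intervals in $[s,\infty)$. By a finite covering argument, it then holds uniformly for such intervals of a given length in a bounded range.

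Let $I\subset[s-\tau_0,\infty)$. The set $\eta_n^{-1}(I)\cap[s,\infty)$ contains an interval of length $|I|/\ell$ in a bounded range. Choose points in its first and last thirds at which $y_n\to0$. Then (4) gives a point of $I$ at which $y_n\to0$. Induction proves the assertion.

Next we show that for each $k$, along a subsequence, there are points $t_1^n<\dots<t_k^n$ with a common finite limit, at which $y_n$ alternates in sign and $|y_n|\ge1$. This is clear for $k=1$.

Given $k$ such points, use the first assertion to add one point on each side, with the same limit and with $|y_n|\le\frac12$. The $k+1$ successive increments of $y_n$ alternate in sign and have modulus at least $\frac12$. By (4), $y_n$ takes alternating values of diverging modulus at $k+1$ ordered points $\eta_n(u_i^n)$. These points are bounded and their diameter tends to $0$, which completes the induction.

For $k=N+2$ we obtain $N+1$ sign changes in an interval shorter than $\tau_0$. This contradicts $V\le N$. ∎

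## 3. Floquet planes and the frequency bound

Let $U_j(p)$ consist of $0$ and the entire solutions of (3) with $V\le2j-1$ at all times. Let $E_j(p)$ consist of $0$ and those with $V\equiv2j-1$. Put $U_0(p)=\{0\}$. Lemma 3 and Gronwall's inequality give

$$\|y_s\|\le C_je^{C_j|t-s|}\|y_t\|\qquad(y\in U_j(p),\ s,t\in\mathbb R).\tag{6}$$

By (6), the Arzelà–Ascoli theorem and Lemma 2, the set $\{(p,y):y\in U_j(p),\ \|y_0\|=1\}$ is compact. The same holds with $E_j$ in place of $U_j$.

**Lemma 4.** *For each $j$ there are $\varepsilon,R>0$ with the following property. If $0\ne y\in U_j(p)$ and an entire solution $x$ for $p$ satisfies $\|x_t-y_t\|\le\varepsilon\|y_t\|$, then $V(x,t+R)\le2j-1$.*

*Proof.* Take counterexamples with $\varepsilon=1/n$, $R=n$, $t=0$ and $\|y_0\|=1$. Along a subsequence, the coefficients converge to some $p$, and both solutions converge on $[-K,\infty)$ to a nonzero element of $U_j(p)$. This contradicts Lemmas 2(b) and 1(a). ∎

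The key lemma is the next one. It allows $V(z,\cdot)$ to be infinite.

**Lemma 5.** *If $0\neq y\in U_j(p)$ and $z\notin U_j(p)$ is an entire solution, then $\|y_t\|/\|z_t\|\to0$ as $t\to-\infty$.*

*Proof.* Suppose $\|z_{t_n}\|\le C\|y_{t_n}\|$ with $t_n\to-\infty$. The set $I=\{\lambda\in\mathbb R:y+\lambda z\in U_j(p)\}$ contains $0$ and is closed by Lemma 2(a).

Let $\lambda\in I$ and $w=y+\lambda z$. If $\|w_{t_n}\|/\|y_{t_n}\|\to0$, then $\lambda\ne0$. Lemma 4, applied to $y-w=-\lambda z$, then gives $V(z,t_n+R)\le2j-1$ for large $n$. By monotonicity $z\in U_j(p)$, which is false.

Hence $\|z_{t_n}\|\le C'\|w_{t_n}\|$ along a subsequence. Lemma 4 now gives $w+\lambda'z\in U_j(p)$ for $|\lambda'|\le\varepsilon/C'$. So $I$ is open, and $I=\mathbb R$. But then $z=\lim_{\lambda\to\infty}(y+\lambda z)/\lambda\in U_j(p)$, a contradiction. ∎

**Theorem 6.** *Let $p\in P$.*

*(a) Each $E_j(p)$ is a two-dimensional vector space, and $U_m(p)=E_1(p)\oplus\dots\oplus E_m(p)$. The components of $x\in U_m(p)$ depend continuously on $(p,x)$.*

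*(b) For $j<k$ there are $C,\beta>0$ such that all nonzero $y\in E_j(p)$ and $z\in E_k(p)$ satisfy*

$$\frac{\|z_t\|}{\|y_t\|}\le Ce^{-\beta(t-s)}\frac{\|z_s\|}{\|y_s\|}\qquad(s\le t).$$

*(c) If the lowest nonzero component of $x\in U_m(p)$ has index $j$, then $V(x,t)=2j-1$ for large $t$.*

*(d) The map $\zeta_p(y)=-y(\eta(0))+iy(0)$ is a real-linear isomorphism $E_j(p)\to\mathbb C$. It satisfies $|\zeta_p(y)|\ge c\|y_0\|$ with $c=c(j)>0$, and its inverse depends continuously on $p$.*

*Proof.* **The spaces $U_j$.** If $y,y'\in U_j(p)$ and $z=y+y'\notin U_j(p)$, Lemma 5 gives $\|y_t\|+\|y'_t\|=o(\|z_t\|)$ as $t\to-\infty$, which is absurd. So $U_j(p)$ is a vector space.

Restriction to $[\eta(0),0]$ is injective on it. A function space of dimension $2j+1$ has $2j+1$ independent point evaluations, so it contains a function with at least $2j$ sign changes. Therefore $\dim U_j(p)\le2j$.

**A plane in $E_j$.** Consider the solutions on $[-n,\infty)$ whose initial segments are polynomials of degree less than $2j$. They form a space of dimension $2j$ whose nonzero elements have $V\le2j-1$.

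Require orthogonality in $L^2(\eta(n),n)$ to all polynomials of degree less than $2j-2$. This leaves at least a plane. Its nonzero elements have at least $2j-2$ sign changes on $[\eta(n),n]$, since otherwise one of those polynomials would match their signs. So they have $V=2j-1$ on $[-n,n]$.

Choose an Auerbach basis $y,y'$ of this plane for the norm $\|y_0\|$. Thus $\|y_0\|=\|y_0'\|=1$ and $\|\alpha y_0+\alpha' y_0'\|\ge\max(|\alpha|,|\alpha'|)$. By Lemma 3, a subsequence of these bases converges to two independent entire solutions. By Lemma 2, they span a plane $G_j\subset E_j(p)$. Since $G_j\cap U_{j-1}(p)=\{0\}$, counting dimensions gives $U_m(p)=G_1\oplus\dots\oplus G_m$.

**Separation.** Put $q(t)=\|y_t\|/\|z_t\|$. By Lemma 5 and compactness of the normalized triples $(p,y,z)$, there is a uniform $T$ such that $q(t)<q(0)/2$ for some $t\in[-T,-1]$. Translate, iterate, and use (6) at intermediate times. This proves (b).

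**Identification of $E_j$.** Write $x=\sum x^k$ with $x^k\in G_k$, and let $j$ be the lowest index present. By (b), $\|x_t-x^j_t\|=o(\|x^j_t\|)$ as $t\to\infty$. Lemma 4 gives $V(x,t)\le2j-1$ eventually. Normalized translates of $x$ accumulate at a nonzero element of some $E_j(p')$, so Lemma 2(a) gives the reverse inequality. It follows that $E_j(p)=G_j$, and (c) holds.

**Continuity.** Along a convergent sequence $(p_n,x_n)$, the components are bounded. Otherwise, dividing by the largest component norm would give in the limit a nontrivial relation among the spaces $E_j(p)$. By compactness and uniqueness of the decomposition, the components converge.

Finally, $\zeta_p$ is injective on $E_j(p)$ by Lemma 1(b). The rest of (d) follows by compactness and uniqueness. ∎

**Theorem 7.** *Suppose $a\le a^+$ and $|b|\le b^*$, where $a^+\ge0$. Every nonzero entire solution of (3) that is bounded on $(-\infty,0]$ satisfies $V\le D:=1+K(a^++eb^*)$ at all times.*

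*Proof.* We first show that a space $W$ of such solutions, of finite dimension $n$, has $n\le D$. The argument compares volumes at different times, in the spirit of the dimension bounds for harmonic functions in [6].

Put $\gamma=1/K$ and $\Gamma=\gamma+a^++eb^*$. For $x\in W$, let $u(s)=e^{\gamma s}x(s)$ and $N_t(x)=\sup_{s\le t}|u(s)|$. Each $N_t$ is a norm on $W$; let $B_t$ be its unit ball. Equation (3) gives $\frac d{ds}|u(s)|\le\Gamma N_s(x)$ almost everywhere. Hence

$$N_{t+\delta}(x)\le\max\{N_t(x),\ |u(t)|+\delta\Gamma N_{t+\delta}(x)\}.$$

For $0<\delta<1/\Gamma$, it follows that

$$B_{t+\delta}\supset B_t\cap\{|u(t)|\le1-\delta\Gamma\}.$$

The symmetric convex body $B_t$ lies in the slab $|u(t)|\le1$. By Brunn's theorem, the volumes of its sections parallel to the slab are nonincreasing away from the center. Therefore $\operatorname{vol}B_{t+\delta}\ge(1-\delta\Gamma)\operatorname{vol}B_t$. This is also true if the functional $u(t)$ vanishes on $W$.

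Iterating and letting $\delta\to0$ gives $\operatorname{vol}B_{-T}\le e^{\Gamma T}\operatorname{vol}B_0$. On the other hand, $B_{-T}$ contains $e^{\gamma T}\{x\in W:\sup_{s\le0}|x(s)|\le1\}$, so $\operatorname{vol}B_{-T}\ge ce^{n\gamma T}$. Letting $T\to\infty$ yields $n\le\Gamma/\gamma=D$.

Now let $x$ be bounded on $(-\infty,0]$, with $V(x,t)\ge2j+1$ for some $t$. Then $x\notin U_j(p)$. By Lemma 5, all elements of $U_j(p)$ are bounded on $(-\infty,0]$. Taking $W=U_j(p)\oplus\mathbb Rx$ gives $2j+1\le D$. ∎

This also extends Cao's characterization of small solutions [4] to all equations in $P$.

**Corollary 8.** *A nontrivial solution of (3) on a half-line decays faster than every exponential if and only if $V\equiv\infty$.*

*Proof.* If $V$ is ever finite, Lemma 3 excludes such decay.

Conversely, suppose $u(t)=e^{\lambda t}x(t)$ is unbounded for some $\lambda$. It solves an equation of type (3) with different constants. Choose $t_n\to\infty$ at which $|u|$ attains its running maximum. A subsequence of $u(t_n+\cdot)/|u(t_n)|$ converges to a nonzero entire solution of a limit equation, bounded on $(-\infty,0]$. By Theorem 7 and Lemma 2(b), $V(x,t)$ is eventually finite. ∎

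## 4. Proof of Theorem A, and the Morse sets

By (H3), there is $M'\in(0,M)$ such that

$$uf(u,v)<0\qquad(M'\le|u|\le M,\ |v|\le M).\tag{7}$$

Every $x\in\mathbb A$ satisfies $|x|<M'$, since otherwise $|x|$ would grow at a uniform rate in backward time. Let $\tau_0>0$ be the minimum of $r$ on the compact set $\{\varphi\in\mathcal X:\|\varphi\|\le M'\}$, and put $\ell=1+L\operatorname{Lip}r$.

For $x\in\mathbb A$, the function $\eta_x$ is $\ell$-Lipschitz and tends to $-\infty$ at $-\infty$. It therefore has positive derivative at arbitrarily negative times, and is nondecreasing by (H6′).

So the coefficients of (2) define a continuous, translation-equivariant map $x\mapsto p_x$ from $\mathbb A$ into a suitable $P$. Theorem 7 gives the bound on $V$. Thus $x\in U_m(p_x)$ for a fixed $m\geq d$, and Theorem 6 gives the modes. Estimate (6) excludes superexponential decay. For $x\neq0$, the function $V(x,\cdot)$ is finite and constant near $-\infty$, so Lemma 1(b) gives (H∞). **This proves Theorem A.** ∎

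From now on assume $d\geq1$, since otherwise Theorems B–D assert nothing. Put $z_j(x)=\zeta_{p_x}(x^j)$. This function is continuous on $\mathbb A$ and vanishes exactly when $x^j=0$.

At $x=0$ the coefficients are $p_0=(A,B,t-\tau)$. Each $E_j(p_0)$ is a translation-invariant plane, so it consists of exponential polynomials belonging to two zeros of $\Delta$, counted with multiplicity. Conversely, every real exponential polynomial solution lies in some $U_k(p_0)$: apply Theorem 7 after multiplying by an exponential.

List the zeros as $\lambda_1,\lambda_2,\dots$ by nonincreasing real part. By Theorem 6(b), $E_j(p_0)$ belongs to $\lambda_{2j-1},\lambda_{2j}$, and $\operatorname{Re}\lambda_{2j}>\operatorname{Re}\lambda_{2j+1}$. In particular, all nonzero elements of $U_d(p_0)$ grow exponentially. By compactness, there are $T_*>0$ and a neighborhood $\mathcal O$ of $p_0$ in $P$ such that

$$\|y_{t+T_*}\|\ge2\|y_t\|\qquad\text{if }y\in U_d(p)\text{ and }\sigma_tp\in\mathcal O.\tag{8}$$

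**Lemma 9.** *Let $y\in U_d(p)$ and $\delta>0$. Suppose that for $t\ge t_1$, the inequality $\|y_t\|\le\delta$ implies $\sigma_tp\in\mathcal O$. Then $\|y_t\|\ge c\min(\delta,\|y_{t_1}\|)$ for all $t\ge t_1$, with a uniform $c>0$.*

*Proof.* The sequence $\|y_{t_1+kT_*}\|$ at least doubles whenever it is at most $\delta$. By (6), the norm shrinks by at most a fixed factor during any step. ∎

By (6), we can fix $\delta>0$ such that $x\in\mathbb A$ and $\|x_t\|\le\delta$ imply $\sigma_tp_x\in\mathcal O$.

**Proposition 10.** *The sets $\mathcal M_1,\dots,\mathcal M_{d+1}$ are compact, invariant and disjoint. Let $0\ne x\in\mathbb A$ have lowest mode $j$ and highest mode $k$.*

*(a) $\omega(x)\subset\mathcal M_{\min(j,d+1)}$.*

*(b) If $k>d$, then $\alpha(x)\subset\mathcal M_{d+1}$.*

*(c) If $k\le d$, then either $\alpha(x)=\{0\}$, or $\inf_t\|x_t\|>0$ and $\alpha(x)\subset\mathcal M_k$.*

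*Consequently, every orbit outside these sets runs from one of them to another of smaller index.*

*Proof.* By Theorem 6(c), $\mathcal M_{d+1}=\{z_1=\dots=z_d=0\}$, which is closed. All modes are bounded, by compactness of $\mathbb A$. Theorem 6(b) therefore shows that points of $\omega(x)$ have no mode other than $j$, and points of $\alpha(x)$ have none other than $k$. This proves (b), and (a) for $j>d$.

If $j\le d$, then $\|x_t\|\le2\|x^j_t\|$ for large $t$. Lemma 9, applied to $x^j$ with $\delta/2$, completes (a).

Suppose $k\le d$. By (6), there is a uniform $\delta_1>0$ such that $\|x_t\|<\delta_1$ implies $\|x_{t-T_*}\|\le\delta$. Then (8) gives $\|x_{t-T_*}\|\le\frac12\|x_t\|$. So either $\alpha(x)=\{0\}$, or $\|x_t\|\ge\delta_1$ for all $t$. This proves (c). It also shows that $\mathcal M_k=\{x:x=x^k,\ \inf_t\|x_t\|\ge\delta_1\}$ is closed. ∎

We also record the consequence of (O) that we need:

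$$\text{under (O), every }x\in\mathcal M_1\text{ changes sign.}\tag{9}$$

Indeed, if $x\in\mathcal M_1$ does not change sign, neither does any element of its orbit closure. Zeros of solutions in $\mathcal M_1$ are simple, so these elements have no zeros. Compactness gives $\inf|x|>0$, contrary to (O).

## 5. Connections

Let $Z=(z_1,\dots,z_d)$ and $S=\{y\in U_d(p_0):\|y_0\|=1\}$. The set $S$ is a sphere of dimension $2d-1$.

**Lemma 11.** *There is a continuous map $\xi:S\to\mathbb A\setminus\{0\}$ such that every $\xi(y)$ has $\alpha$-limit set $\{0\}$ and no mode above $d$, and $Z\circ\xi:S\to\mathbb C^d\setminus\{0\}$ is not null-homotopic.*

*Proof.* We use the Lyapunov–Perron method. Choose

$$\max(0,\operatorname{Re}\lambda_{2d+1})<\gamma'<\gamma<\operatorname{Re}\lambda_{2d}.$$

Let $Y$ be the space of continuous functions on $(-\infty,0]$ with finite norm $|w|_Y=\sup e^{-\gamma t}|w(t)|$. Let $Y^1$ be the corresponding $C^1$ space, with norm $|w|_Y+|\dot w|_Y$.

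The function $\omega\mapsto1/\Delta(\gamma+i\omega)$ lies in $H^1(\mathbb R)$, so it is the Fourier transform of some $k\in L^1$. Extend $w\in Y$ by $w(0)e^{\gamma t}$ for $t>0$, and convolve with $e^{\gamma t}k(t)$. This defines a bounded operator $\mathcal G:Y\to Y^1$ such that $u=\mathcal Gw$ solves $\dot u=Au+Bu(\cdot-\tau)+w$.

Put $\mathcal N(x)(t)=f(x(t),x(\eta_x(t)))-Ax(t)-Bx(t-\tau)$. For $x,\tilde x$ in a small $\varepsilon$-ball about $0$ in $Y^1$, and $u=x-\tilde x$, we have

$$\begin{aligned}|x(\eta_x(t))-\tilde x(\eta_{\tilde x}(t))-u(t-\tau)|&\le|u(\eta_x(t))-u(t-\tau)|+|\tilde x(\eta_x(t))-\tilde x(\eta_{\tilde x}(t))|\\&\le\varepsilon\operatorname{Lip}(r)\,e^{\gamma t}|u|_{Y^1}.\end{aligned}$$

Since $f\in C^1$, the map $\mathcal N$ from this ball to $Y$ has Lipschitz constant $o(1)$ as $\varepsilon\to0$. Also $\mathcal N(0)=0$.

For small $\varepsilon$, the contraction principle gives a solution $\xi_\varepsilon(y)$ of $x=\varepsilon y+\mathcal G\mathcal N(x)$, continuous in $y\in S$. It satisfies $\xi_\varepsilon(y)/\varepsilon\to y$ in $Y^1$, uniformly on $S$. Continue it forward to an element of $\mathbb A$.

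Suppose the highest mode of $x=\xi_\varepsilon(y)$ has index $j>d$. By compactness, there is $T>0$ such that $\|w_T\|\le e^{\gamma'T}\|w_0\|$ for all $w\in E_j(p)$ and all $p$ near $p_0$. Since $\sigma_tp_x\to p_0$ as $t\to-\infty$, we get $\|x^j_t\|\ge ce^{\gamma't}$ for $t\le0$. The highest mode dominates at $-\infty$, so this contradicts $x\in Y$.

By Theorem 6(a), $Z(\xi_\varepsilon(y))/\varepsilon$ converges uniformly on $S$ to $(\zeta_{p_0}(y^j))_{j\le d}$. The limit is the restriction of a linear isomorphism $U_d(p_0)\to\mathbb C^d$. Take $\xi=\xi_\varepsilon$ with $\varepsilon$ small. ∎

**Proof of Theorem C.** Choose $w\in\mathbb C^d$ whose nonzero coordinates are exactly those in $J$. For each $n\ge0$, the map $Z\circ\sigma_n\circ\xi$ is homotopic to $Z\circ\xi$ in $\mathbb C^d\setminus\{0\}$. A map that misses a ray is null-homotopic. So there is $x^{(n)}\in\xi(S)$ with $Z(\sigma_nx^{(n)})\in(0,\infty)w$.

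Take $x=x^{(0)}$, and let $\tilde x$ be a limit point of $\sigma_nx^{(n)}$. By Lemma 9, the forward orbits of the compact set $\xi(S)$ stay uniformly away from $0$. Hence $\inf_t\|\tilde x_t\|>0$. Since $\tilde x$ has no mode above $d$, the vector $Z(\tilde x)$ is nonzero and lies on the same ray. Proposition 10 gives the asserted limit sets. ∎

## 6. Periodic orbits

We look for a periodic function that lies in the $j$-th Floquet plane of its own linear equation. For this we need admissible coefficients for functions that are not solutions.

### 6.1 Modified coefficients

Let $\mathcal Y=\{x\in C(\mathbb R):|x|\le M'\}$. For $x\in\mathcal Y$ put

$$(\mathcal Rx)(t)=\min_s\{x(s)+L|t-s|\},\qquad \hat\eta_x(t)=\max_{s\le t}\{s-r((\mathcal Rx)_s)\}.$$

The function $\mathcal Rx\in\mathcal Y$ is $L$-Lipschitz, and it equals $x$ if $x$ is $L$-Lipschitz. Both extrema are attained within a fixed distance of $t$. Thus $\hat\eta_x$ depends continuously on $x$. It is nondecreasing and $\ell$-Lipschitz, with $\tau_0\le t-\hat\eta_x(t)\le K$.

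Choose $\epsilon>0$ such that $\epsilon M'<|f(u,v)|$ whenever $|u|=M'$ and $|v|\le M'$. On $[-M',M']^2$ define

$$\hat f_1=f_1(u,v)+\frac{u}{M'^2}\big(f(0,v)+\epsilon v\big),\qquad \hat f_2=\Big(1-\frac{u^2}{M'^2}\Big)f_2(v)-\frac{\epsilon u^2}{M'^2}.$$

Then $f=\hat f_1u+\hat f_2v$ and $\hat f_2<0$. For $|u|=M'$ and $0\le\theta\le1$, (7) gives

$$u\,(\hat f_1u+\theta\hat f_2v)=u\big(f(u,v)+(1-\theta)\epsilon v\big)<0.\tag{10}$$

Let $q_x=(\hat f_1(x,x\circ\hat\eta_x),\ \hat f_2(x,x\circ\hat\eta_x),\ \hat\eta_x)$. We may assume that $P$ was chosen large enough to contain all $q_x$. The map $x\mapsto q_x$ is continuous and translation-equivariant, and $q_0=p_0$.

**Lemma 12.** *If $x\in\mathcal Y$ solves (3) on $\mathbb R$ with coefficients $q_x$, then $x\in\mathbb A$ and $\hat\eta_x=\eta_x$.*

*Proof.* We have $\dot x=f(x,x\circ\hat\eta_x)$. So $x$ is $L$-Lipschitz, and $\hat\eta_x$ is the running maximum of $\eta_x$.

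There are arbitrarily negative $t_0$ at which both $\eta_x$ and $\hat\eta_x$ are differentiable and $\hat\eta_x'(t_0)>0$. At such a point $\hat\eta_x(t_0)=\eta_x(t_0)$, since otherwise $\hat\eta_x$ would be locally constant. As $\hat\eta_x-\eta_x\ge0$, the derivatives also agree there.

Let $w$ equal $x$ up to $t_0$ and solve (1) afterwards. The right derivatives of $w$ and $x$ at $t_0$ agree, so $\|w_t-x_t\|=o(t-t_0)$. Hence $\eta_w$ has positive right derivative at $t_0$. By (H6′), it is nondecreasing from then on.

Thus $w$ and $x$ have the same past, and for $t\ge t_0$ both solve

$$\dot u(t)=f\Big(u(t),u\big(\max_{s\le t}\eta_u(s)\big)\Big).$$

On functions with segments in $\mathcal X$, the right side is Lipschitz with respect to $\sup_{s\le t}|u(s)|$. Gronwall's inequality gives $w=x$. Since $t_0$ can be arbitrarily negative, the lemma follows. ∎

### 6.2 Proof of Theorem B

Fix $j\le d$. Choose $\rho_0\in(0,M')$ so small that $\sup|x|\le\rho_0$ implies $q_x\in\mathcal O$.

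Suppose $y\in E_j(p)$ and $y(0)=0$. By Theorem 6(d), $|y(\eta(0))|\ge c\|y_0\|$. By (3) and (6), $y\circ\eta$ has Lipschitz constant at most $C\|y_0\|$ on $[0,1]$. Hence (4) gives uniform constants $T_0,c'>0$ with

$$|y(t)|\ge c't\|y_0\|\qquad(0\le t\le T_0).\tag{11}$$

**The fixed-point map.** Fix a large integer $n>\max(K,T_0)$. Given $(x,\rho)\in\mathcal Y\times[\rho_0,M']$, choose $y\in E_j(q_x)$ with $y(0)=0$ and $y(\hat\eta_x(0))<0$. It is unique up to a positive factor. It is $C^1$, and all its zeros are simple.

Let $T$ be the smaller of $n$ and the second positive zero of $y$, with $T=n$ if there is no such zero. Scale $y$ so that $\max_{[0,T]}|y|=\rho$, and put

$$\mu=\|y_T\|/\|y_0\|.$$

Let $\tilde x$ be the continuous function of period $T+|y(T)|$ that equals $y$ on $[0,T]$ and is affine on $[T,T+|y(T)|]$. Let $\tilde\rho$ be the point of $[\rho_0,M']$ nearest to $\mu\rho$.

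The map $(x,\rho)\mapsto(\tilde x,\tilde\rho)$ is continuous, by Theorem 6(d), simplicity of the zeros, and (11). By (11), $|y|\le CM'$ on $[-K,T]$. So $\operatorname{Lip}\tilde x\le\Lambda$ for a constant $\Lambda$ independent of $x$, $\rho$ and $n$.

The set $X=\{x\in\mathcal Y:\operatorname{Lip}x\le\Lambda\}$ is compact and convex. The Schauder–Tychonoff theorem gives a fixed point $(x,\rho)\in X\times[\rho_0,M']$. At this point, $x=y$ on $[0,T]$ and $\sup|x|=\rho$.

If $T<n$, then $x$ and $q_x$ are $T$-periodic. Both $y$ and $\sigma_Ty$ lie in $E_j(q_x)$ and cross zero upward at $0$. By Theorem 6(d),

$$\sigma_Ty=\mu y\qquad\text{if }T<n.\tag{12}$$

If $\rho=\rho_0$, all translates of $q_x$ lie in $\mathcal O$. Then (6) and (8) give $\|y_t\|\ge c\,2^{t/T_*}\|y_0\|$ for $t\ge0$. This implies $\mu>1$: by (12) if $T<n$, and directly if $T=n$ is large. Then $\tilde\rho>\rho$, which is impossible. Therefore

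$$\mu=1,\qquad\text{or}\qquad\rho=M'\text{ and }\mu>1.\tag{13}$$

**The case $T<n$.** Suppose the second alternative in (13) holds. At some $t\in(0,T)$ we have $|y(t)|=M'$ and $\dot y(t)=0$. By (12), $y(\hat\eta_x(t))=\mu^{-k}x(\hat\eta_x(t))$ for some integer $k\ge0$. Then (10) gives $y(t)\dot y(t)<0$, a contradiction.

Hence $\mu=1$ and $x=y$ on $\mathbb R$. By Lemma 12, $x$ is the required periodic solution in $\mathcal M_j$.

If $j\ge2$, then $y$ has at least two sign changes on $[\hat\eta_x(K),K]\subset[0,K]$. So $T<n$, and the proof is complete for these $j$.

**The case $j=1$.** It remains to exclude, under (O), that $T=n$ for all large $n$. Denote the corresponding objects by $x^{(n)},y^{(n)},\rho_n,\mu_n$. We claim that, along a subsequence, there are $s_n\in[0,n]$ with

$$n-s_n\to\infty,\qquad\inf_n\|y^{(n)}_{s_n}\|>0.$$

Let $t_n$ be the first point of $[0,n]$ where $|y^{(n)}|=\rho_n$. If $n-t_n$ is unbounded, take $s_n=t_n$.

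Otherwise $t_n>K$ for large $n$. Then $x^{(n)}=y^{(n)}$ on $[t_n-K,t_n]$ and $y^{(n)}(t_n)\dot y^{(n)}(t_n)\ge0$, so (7) forces $\rho_n<M'$. By (13), $\mu_n=1$. Since $n-t_n$ is bounded, (6) gives $\|y^{(n)}_0\|=\|y^{(n)}_n\|\ge c\rho_0$. Take $s_n=0$. This proves the claim.

Translate by $s_n$ and pass to a limit. We obtain $x\in X$ and $0\ne y\in E_1(q_x)$ that coincide on $[0,\infty)$ and have at most one sign change there.

By (6), smallness of $\|y_t\|$ at a large time $t$ forces $x$ to be small on a long interval centered at $t$, and hence $\sigma_tq_x\in\mathcal O$. Lemma 9 gives $\liminf_{t\to\infty}\|y_t\|>0$.

Let $w$ be a limit point of $\sigma_tx$ as $t\to\infty$. Then $w\in E_1(q_w)$, $\inf_t\|w_t\|>0$, and $w$ does not change sign. By Lemma 12, $w\in\mathcal M_1$. This contradicts (9). ∎

## 7. The semiconjugacy

We now prove Theorem D. By Proposition 10 and Theorem C, the sets $\mathcal M_j$ are nonempty and form a Morse decomposition of the flow on $\mathbb A$.

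We use Conley's theorem [7] that a Morse decomposition of a flow on a compact metric space has a Lyapunov function. It gives a continuous $\mathcal L:\mathbb A\to[1,d+1]$ that equals $j$ on $\mathcal M_j$ and strictly decreases along all other orbits.

### 7.1 Neighborhoods and time change

For $j\le d$ and $z_j(x)\ne0$, let $\vartheta_j(t,x)$ be the continuous change of $\arg z_j(\sigma_ux)$ from $u=0$ to $u=t$.

Every $x\in\mathcal M_j$ changes sign; for $j=1$ this is (9). By compactness and invariance, there is $T>0$ such that each such $x$ has a zero in $(0,T)$. The curve $z_j(\sigma_tx)=-x(\eta_x(t))+ix(t)$ crosses the real axis counterclockwise at every zero of $x$ and meets it nowhere else. Hence $\vartheta_j(T,\cdot)>0$ on $\mathcal M_j$.

Choose open neighborhoods $N_j$ of $\mathcal M_j$ on whose closures $|\mathcal L-j|<\frac13$. For $j\le d$, also require $z_j\ne0$ and $\vartheta_j(T,\cdot)>0$ on $\overline{N_j}$. By Tietze's theorem, choose continuous functions $v>0$ and $\nu$ on $\mathbb A$ with

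$$v=\vartheta_j(T,\cdot)/T\ \text{ on }N_j\quad(j\le d),\qquad \nu=\nu_j\ \text{ on }N_j\quad(j\le d+1).$$

Outside $\bigcup N_j$ we have $\mathcal L(x)-\mathcal L(\sigma_1x)\ge c$ for some $c>0$. Integrating along an orbit shows that it spends total time at most $d/c$ there.

Choose open neighborhoods $O_j$ of $\mathcal M_j$ such that $\sigma_{[-1,1]}O_j\subset N_j$ and $|\mathcal L-j|<c/2$ on $O_j$. Then

$$\text{every orbit segment with both ends in }O_j\text{ lies in }N_j.\tag{14}$$

Indeed, monotonicity of $\mathcal L$ keeps the segment out of the other sets $N_k$. A point outside $N_j$ would come more than one time unit before the end, so $\mathcal L$ would drop by at least $c$ along the segment. This is impossible.

Choose continuous $\chi_j:\mathbb A\to[0,1]$ equal to $1$ on $\mathcal M_j$ and to $0$ outside $O_j$. Put $\kappa_j(x)=\sup_t\chi_j(\sigma_tx)$.

### 7.2 The map

Define

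$$W_j(t,x)=\int_0^t\big((\nu-\nu_j)v\big)(\sigma_ux)\,du,\qquad \beta_j(t,x)=\frac1T\int_t^{t+T}\vartheta_j(u,x)\,du-s(t,x).$$

Both have zero $t$-derivative while $\sigma_tx\in N_j$. If $\sigma_tx\in O_j$ for some $t$, set

$$h_j(x)=\kappa_j(x)\,e^{W_j(t,x)+i\beta_j(t,x)}\frac{z_j(x)}{|z_j(x)|}\quad(j\le d),\qquad h_{d+1}(x)=\kappa_{d+1}(x)\,e^{W_{d+1}(t,x)}.$$

By (14), these values do not depend on the choice of $t$. If the orbit misses $O_j$, set $h_j(x)=0$.

Put $G(t,x)=\int_0^t(\nu v)(\sigma_ux)\,du$. The definitions give

$$h_j(\sigma_tx)=e^{-G(t,x)}e^{(\nu_j+i)s(t,x)}h_j(x)\quad(j\le d),\qquad h_{d+1}(\sigma_tx)=e^{-G(t,x)}h_{d+1}(x).\tag{15}$$

If either limit set of $x$ lies in $\mathcal M_j$, then $\kappa_j(x)=1$ and $h_j(x)\ne0$. We can therefore define $h(x)\in\mathbb B$ by normalizing $(h_1(x),\dots,h_{d+1}(x))$. By (15), $h$ satisfies the required intertwining identity.

On $\mathcal M_j$, only $h_j$ is nonzero. Outside the Morse sets, at least two coordinates are nonzero. Thus $h^{-1}(\Pi_j)=\mathcal M_j$.

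### 7.3 Continuity

Let $x_n\to x$ in $\mathbb A$.

*Claim.* If neither limit set of $x$ lies in $\mathcal M_j$, and $\sigma_{t_n}x_n\in O_j$ with $|t_n|\to\infty$, then $W_j(t_n,x_n)\to-\infty$.

Suppose $t_n\to+\infty$. During $[0,t_n]$, the orbit of $x_n$ avoids $N_k$ for $k<j$. So the integrand of $W_j$ is nonpositive outside a set of uniformly bounded measure. We have $\omega(x)\subset\mathcal M_k$ for some $k\ne j$, and the time spent in $N_k$ during $[0,t_n]$ tends to infinity. Thus $k>j$, and the integrand there is at most $-\min v$. This proves the claim in this case. The case $t_n\to-\infty$ is symmetric, using $\alpha(x)$ and $k<j$.

Suppose first that $\sigma_tx\in O_j$ for some $t$. The same $t$ can be used for all large $n$, so it suffices to show $\kappa_j(x_n)\to\kappa_j(x)$. The function $\kappa_j$ is lower semicontinuous. If convergence fails, then along a subsequence $\chi_j(\sigma_{t_n}x_n)\ge\kappa_j(x)+\varepsilon$ for some $t_n$ and $\varepsilon>0$.

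Necessarily $|t_n|\to\infty$ and $\kappa_j(x)<1$, so the claim applies. But $W_j(t_n,x_n)=W_j(t,x_n)$ is bounded, a contradiction.

Suppose next that the orbit of $x$ misses $O_j$. Whenever $h_j(x_n)\ne0$, choose $t_n$ with $\chi_j(\sigma_{t_n}x_n)\ge\kappa_j(x_n)/2$. Along subsequences with $t_n$ bounded, $\kappa_j(x_n)\to0$ and $W_j$ is bounded. Along subsequences with $|t_n|\to\infty$, the claim applies. In both cases $h_j(x_n)\to0$. Hence $h$ is continuous.

### 7.4 Surjectivity

Let $\xi$ be the map of Lemma 11. On $\xi(S)$ we have $h_{d+1}>0$, and $H=(h_1,\dots,h_d)/h_{d+1}$ does not vanish.

Regard $\beta_j$ as a continuous real function on the open set of points whose orbits meet $O_j$. The functions $H_je^{-iu\beta_j}$ for $0\le u\le1$, extended by zero, are continuous because $H_j$ is continuous and vanishes off that set. They deform $H$ in $\mathbb C^d\setminus\{0\}$ to a map whose $j$-th coordinate is a nonnegative multiple of $z_j$. A linear homotopy then joins this map to $Z$ without meeting $0$. By Lemma 11, $H\circ\xi$ is not null-homotopic.

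In the chart $w\mapsto(w_1,\dots,w_d)/w_{d+1}$ on the interior of $\mathbb B$, the flow $\Psi$ is linear and expanding. Each nonzero orbit meets the unit sphere exactly once. This defines a deformation retraction $\pi$ of $\mathbb C^d\setminus\{0\}$ onto that sphere.

The map $\pi\circ H\circ\xi$ is not null-homotopic, so it is onto. Thus $h(\mathbb A)$ meets every nonconstant interior orbit. Since $h(\mathbb A)$ is compact and $\Psi$-invariant, it equals $\mathbb B$. This proves Theorem D. ∎

## 8. An example

Consider the equation of Mallet-Paret and Nussbaum [13],

$$\varepsilon\dot x(t)=-x(t)+g\big(x(t-1-cx(t))\big),\qquad\varepsilon>0.$$

Assume $g\in C^1$, $vg(v)<0$ for $v\ne0$, $g'(0)<-1$, $|g(v)|<\max(M,|v|)$ for all $v$, and $|c|M<1$. Then (H1)–(H5) and (O) hold with $K=2$. For $c\ne0$ and small $\varepsilon$, (H6) fails for some initial data.

However, (H6′) holds, by an argument going back to [13]. The function $w=\dot\eta_x=1-c\dot x$ is Lipschitz on $[0,\infty)$, and almost everywhere

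$$\varepsilon\dot w=1-w-c\,\tfrac d{dt}g(x(\eta_x(t)))=1+O(|w|).$$

So $w$ cannot reach $0$ from above.

Theorems A–D therefore apply for every $\varepsilon>0$. As $\varepsilon\to0$, one has $d\sim\sqrt{g'(0)^2-1}/(2\pi\varepsilon)$. The attractor contains at least $d$ periodic orbits, with distinct values of $V$. Their Morse sets are joined pairwise by connecting orbits, and $V=O(1/\varepsilon)$ on the whole attractor.
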